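# The least extension complexity of cyclic and neighborly polytopes

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

The extension complexity xc(P) of a polytope P is the least number of facets of a polytope that projects onto P. A d-polytope is *neighborly* if any ⌊d/2⌋ of its vertices are the vertex set of a face. It is *combinatorially cyclic* if it has the face lattice of a cyclic polytope. Logarithms are to base 2.

Fiorini, Kaibel, Pashkovich and Theis [1, §5.6] proved that every neighborly d-polytope with n ≥ d² vertices has extension complexity Ω(d²). They asked whether this can be improved when d = o(√n). The best previous bounds I know are the following.

* **Lower bounds.** A rectangle covering of the matrix used in [1] is a ⌊d/2⌋-cover-free family. The theorem of D'yachkov and Rykov [2] (see also [3]) therefore gives Ω(d² log n / log d) for n ≥ d². The recent theorem of Hu and Zhang [4] gives min{n, (⌊d/2⌋+1)²}.
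* **A barrier.** Every simplicial d-polytope with n vertices has rectangle covering number O(d² log n) [1, §3.2]. Generic realizations satisfy stronger lower bounds [5], but these say nothing about the best realization.
* **Upper bounds.** Bogomolov, Fiorini, Maksimenko and Pashkovich [6] proved the bound 2(2⌊log(n−1)⌋+2)^{⌊d/2⌋} for the cyclic polytope with parameters 1,…,n. When n is polynomial in d, this is worse than the trivial bound n.

We pass the barrier and prove a matching upper bound.

**Theorem 1.** There is an absolute constant c > 0 with the following property. Let d be even, and let P be a neighborly d-polytope having N ≥ d² vertices whose convex hull is a combinatorially cyclic d-polytope. Then

$$\operatorname{xc}(P)\ \ge\ c\,\frac{d^2\,\min\{\log^2N,\ d\}}{\log^8 d}.$$

The same bound holds for every combinatorially cyclic d-polytope with N ≥ d² vertices, for d ≥ 2 of either parity.

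**Theorem 2.** Let n > d ≥ 2 and D = d log n. There are n points on the moment curve in ℝ^d whose convex hull P satisfies

$$\operatorname{xc}(P)\ \le\ D^2\,2^{O(\sqrt{\log D}\,\log\log D)}=(d\log n)^{2+o(1)}.$$

Together with the bound of [1], these give the following.

**Corollary.** Let d → ∞.

1. If d² ≤ n ≤ 2^{√d}, the least extension complexity of a combinatorially cyclic d-polytope with n vertices is d^{2+o(1)} log² n.
2. If n ≥ d² and log n = d^{o(1)}, the least extension complexity of a neighborly d-polytope with n vertices is d^{2+o(1)}.

For example, at log n = √d the answer in part 1 is d^{3+o(1)}, while rectangle coverings cannot give more than O(d^{2.5}). For cyclic polytopes, Theorem 1 exceeds every rectangle covering bound whenever log⁸d ≪ log n ≪ d/log⁸d. Part 2 shows that the exponent 2 in [1] is optimal even with quasi-polynomially many vertices.

I do not improve the cover-free bound for neighborly polytopes that have no large cyclic subpolytope. Theorem 2 concerns a specially chosen realization, not the one in [6].

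We use Yannakakis' theorem [7] in the form proved in [1, §2]. It says that xc(P) is the least number of nonnegative functions on the vertex set, called *generators*, whose nonnegative combinations include every affine function that is nonnegative on P. It suffices to generate the functions that define facets.

## 2. Proof of Theorem 1

We arrange many vertices as the leaves of a tree. A cross-ratio inequality shows that, at a typical leaf, each generator is useful at only a few levels. A variant of the cover-free argument of [2, 3] shows that most levels need many generators.

For odd d, the vertex figure of a combinatorially cyclic polytope at its first vertex is combinatorially cyclic, of dimension d−1, with N−1 vertices. It is a hyperplane section, so its extension complexity is no larger. We may therefore assume d = 2k.

By decreasing c, we may assume that d is large and that r := xc(P) ≤ d³. Fix generators A₁,…,A_r.

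### 2.1 Two determinant inequalities

Let P′ be the cyclic subpolytope, and label its vertices 1,…,N in the standard cyclic order. We use two classical facts.

* The facets of P′ are the unions of k disjoint pairs of cyclically consecutive vertices (Gale's evenness condition).
* The face lattice of an even-dimensional neighborly polytope determines its oriented matroid (Shemer [8]; Sturmfels [9, Theorem 4.2]). Hence all determinants of d+1 homogenized vertices of P′, taken in increasing order, are nonzero and have the same sign.

Write [J] for the absolute value of the determinant indexed by J. If |Z| = d−1 and s,t,u,v ∉ Z occur in this order around the cycle, the Plücker relation reads

$$[Zsu][Ztv]=[Zst][Zuv]+[Zsv][Ztu].\tag{1}$$

Fix vertices x ≠ y. For a d-set F avoiding them, put ρ(F) = [Fy]/[Fx]. Write F ≤ F′ if, on each of the two arcs from x to y, the sets have equally many points and the i-th point of F comes no later than the i-th point of F′.

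**Lemma 3.** If F ≤ F′, then ρ(F) ≥ ρ(F′).

*Proof.* If x,t,u,y occur in this order, (1) gives ρ(Z∪{t}) ≥ ρ(Z∪{u}). On each arc, move the points of F to those of F′ one at a time, starting with the last. ∎

**Lemma 4.** Let |Z| = d−1, and let o < s₁ < t₁ < … < s_m < t_m < u₁ < v₁ < … < u_m < v_m lie outside Z. Then

$$\sum_{i=1}^m\frac{[Zs_it_i][Zu_iv_i]}{[Zs_iu_i][Zt_iv_i]}\le1.$$

*Proof.* Put δ(s,t) = [Zst]/([Zos][Zot]). By (1), δ(s,u) = δ(s,t)+δ(t,u) for o < s < t < u. So the points other than o can be placed in order on the real line with distances δ.

Put the origin between t_m and u₁, and let s_i, t_i, u_i, v_i have coordinates −α_i, −α′_i, γ_i, γ′_i. The i-th summand equals

$$\frac{(\alpha_i-\alpha_i')(\gamma_i'-\gamma_i)}{(\alpha_i+\gamma_i)(\alpha_i'+\gamma_i')}\le\frac{\alpha_i\gamma_i'-\alpha_i'\gamma_i}{(\alpha_i+\gamma_i)(\alpha_i'+\gamma_i')}=\frac{\alpha_i}{\alpha_i+\gamma_i}-\frac{\alpha_i'}{\alpha_i'+\gamma_i'}.$$

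The α's decrease and the γ's increase. These differences are therefore the lengths of disjoint subintervals of [0,1]. ∎

### 2.2 The tree and its tests

Set

$$g=\lceil4\log d\rceil,\quad Q=\Big\lfloor\frac{k}{g+3}\Big\rfloor,\quad K=d^9,\quad \Lambda=\Big\lfloor\min\Big\{\sqrt{Q/8},\ \frac{\log N}{21g\log d}\Big\}\Big\rfloor,$$

and put H = Λg and L = 2H+1. Note that r2^{−g} ≤ 1/d. If Λ < 6, then log N = O(log²d), and the theorem follows from the Ω(d²) bound of [1]. So assume Λ ≥ 6.

Let X be the set of words of length L over the alphabet [Q]×[K], ordered lexicographically. From the sequence of vertices 2,5,8,…, allot three consecutive terms to each word, in order, and identify the word with the middle one. Keep the next k terms as *spares*. There is room, because |X| ≤ d^{10L} and N ≥ d^{21H} ≥ d^{10L+1}.

For a prefix p, let I(p) be the smallest interval containing all vertices allotted to words that begin with p. For a ∈ [Q], the *zone* I(p;a) is the smallest interval containing I(p(a,σ)) for all σ ∈ [K].

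Divide the levels 2,…,H+1 into Λ *blocks* of g levels each. Call the last H levels *late*.

Put G_j = {x ∈ X : A_j(x) > 0}. Call j *dense* if |G_j| ≥ 2g|X|/Q. Choose y_a ∈ X∩I(∅;a), for a ∈ [Q], independently and uniformly. For dense j, the number Y of these points in G_j satisfies E[2^{−Y}] ≤ e^{−g}, so Pr(Y ≤ 1) ≤ 2e^{−g} < 1/r. We may therefore fix the y_a so that every dense G_j contains at least two of them.

Let x ∈ X, let ℓ be late, and let β be a block. Put p = x_{<ℓ}, and suppose that x_ℓ = (a,σ) with 3 ≤ a ≤ Q−2. An *(x,ℓ,β)-test* is a set R consisting of:

1. the Q−1 points y_c whose zone I(∅;c) does not contain x;
2. for each i ∈ β, one arbitrary point of X from each of the Q−1 zones I(x_{<i};c) not containing x;
3. both endpoints of I(p(c,σ)), for every c ∈ [Q] with |c−a| > 2;
4. the first k−(g+1)(Q−1)−2(Q−5) spares.

Then |R| = k and x ∉ R. By neighborliness, we can fix an affine function f_R ≥ 0 on P whose zeros among the vertices are exactly R.

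Call j *tight* for the test if, for some λ > 0, we have λA_j ≤ f_R on all vertices and λA_j(x) ≥ f_R(x)/r. Every test has a tight index. A tight index j satisfies x ∈ G_j and G_j∩R = ∅. In particular, it is not dense.

**Lemma 5.** Fix j, a late level ℓ, a prefix p of length ℓ−1, and a block β. Call a letter (a,σ) *served* if j is tight for some (x,ℓ,β)-test with x beginning with p(a,σ). At most a fraction 4/Q of the letters are served.

*Proof.* Fix a,b with a ≥ 3 and a+3 ≤ b ≤ Q−2. We show that (a,σ) and (b,σ) are both served for at most r² values of σ. This suffices. Indeed, at most Q²r² ≤ K/Q values of σ occur for some pair (a,b), and every other σ appears in at most three served letters.

*A reference set.* Consider the zones in items 1 and 2, the spares in item 4 (as one-point intervals), and all Q zones I(p;c). These intervals depend only on p and β. They remain disjoint after we enlarge each by one vertex on each side. Give each I(p;c) four *slots* and each other interval two. Represent the slots by distinct vertices of the enlarged intervals.

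There are two arcs from I(p;a) to I(p;b). Call the one through I(p;a+1) *inner* and the other *outer*. On each arc, number the slots strictly between these two zones by 1,…,M, starting from I(p;a). Denote their representatives, in order, by w₁,…,w_M. The two values of M add up to d+12.

Let Z consist of w₅,…,w_{M−3} on the inner arc and w₅,…,w_{M−2} on the outer arc. Then |Z| = d−1, and Z does not depend on σ.

*Comparing two tests.* Suppose j is tight for a test R at x ∈ I(p(a,σ)) and for a test R′ at y ∈ I(p(b,σ)). Tightness gives f_R(y)/f_R(x) ≥ A_j(y)/(rA_j(x)), and symmetrically for R′. Hence

$$\frac{f_R(y)}{f_R(x)}\cdot\frac{f_{R'}(x)}{f_{R'}(y)}\ge r^{-2}.$$

On P′, the function f_R is a nonnegative combination of the functions v ↦ [Fv], where F runs over the facets of P′ containing R. By Gale's condition, each such F consists of the points of R and one neighbor of each. In particular, F avoids x and y. The same holds for R′. So there are facets F ⊇ R and F′ ⊇ R′ with ρ(F)/ρ(F′) ≥ r^{−2}.

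On each arc from x to y, these facets look as follows.

* F has one point for each of the slots 9,…,M, in the corresponding enlarged interval, followed by two points in the enlarged zone I(p;b).
* F′ has two points in the enlarged zone I(p;a), followed by one point for each of the slots 1,…,M−8.

Slots whose numbers differ by at least four belong to different intervals.

Let t be the right endpoint of I(p(a,σ)), and let u be the left endpoint of I(p(b,σ)). On the inner arc, the first point of F′ is t−1 or t, and the last point of F is u or u+1. Comparing the points in order now gives

$$F'\le Z\cup\{t\},\qquad Z\cup\{u\}\le F.$$

By Lemma 3,

$$r^{-2}\le\frac{\rho(Z\cup\{u\})}{\rho(Z\cup\{t\})}=\frac{[Zxt][Zuy]}{[Zxu][Zty]}.$$

For different σ, the quadruples x < t < u < y are arranged as in Lemma 4, with o any vertex of I(p;a−1). Hence there are at most r² such σ. ∎

### 2.3 A typical leaf

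Let Π(j,p) consist of the letters that are served for some block, together with all letters (a,σ) with a ∈ {1,2,Q−1,Q}. By Lemma 5, it contains at most a fraction 8Λ/Q of the alphabet.

For nonempty T ⊆ [r], put G_T = ⋂_{j∈T} G_j. Given x, call level i *thin for T* if G_T meets at most Q/2 of the zones I(x_{<i};c).

**Lemma 6.** Some x ∈ X has the following three properties.

* (a) For each j, fewer than 3g late levels ℓ satisfy x_ℓ ∈ Π(j,x_{<ℓ}).
* (b) Whenever x ∈ G_T, fewer than g|T| levels are thin for T.
* (c) At most 4gr/Q non-dense indices j satisfy x ∈ G_j.

*Proof.* Choose x uniformly.

For fixed j, the number Y of levels in (a) satisfies E[2^Y] ≤ (1+8Λ/Q)^H ≤ e^g. So (a) fails with probability at most r(e/8)^g ≤ 1/d.

For fixed T, give level i the factor 0 if the zone of x at that level misses G_T. Otherwise give it the factor 2 if it is thin and 1 if it is not. Given x_{<i}, this factor has expectation at most 1. Thus the probability that x ∈ G_T and at least g|T| levels are thin is at most 2^{−g|T|}. So (b) fails with probability at most Σ_{s≥1}(r2^{−g})^s ≤ 2/d.

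By Markov's inequality, (c) fails with probability at most 1/2. The three failure probabilities sum to less than 1. ∎

Fix such an x. For late ℓ, let

$$T_\ell=\{j\text{ not dense}:\ x\in G_j,\ x_\ell\in\Pi(j,x_{<\ell})\}.$$

By (a) and (c),

$$\sum_\ell|T_\ell|\le 12g^2r/Q.\tag{2}$$

By (a), at least H−3g ≥ H/2 late levels have x_ℓ = (a,σ) with 3 ≤ a ≤ Q−2. We claim that each of these levels satisfies

$$|T_\ell|\ge\Lambda Q/(4g).\tag{3}$$

Every index that is tight for an (x,ℓ,β)-test lies in T_ℓ, so T_ℓ is nonempty. Suppose (3) fails. Halve T_ℓ repeatedly, as evenly as possible, until only singletons remain. There are at most g rounds, so the sets that get split have total size less than ΛQ/4.

Say that a block *obstructs* T ⊆ T_ℓ if all its levels are thin for T. By (b), fewer than |T| blocks obstruct T. Thus singletons are never obstructed, and some block β obstructs fewer than Q/4 of the sets that get split.

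Run the halving again, now splitting a set only when β obstructs it. This partitions T_ℓ into at most 1+Q/4 ≤ ⌊Q/2⌋ unobstructed parts. For each part T, the set G_T meets at least ⌊Q/2⌋ of the zones in item 2 of the definition of a test. Greedily assign distinct zones to the parts, and choose a point of G_T in the zone assigned to T.

Complete these points to an (x,ℓ,β)-test R. Then R meets G_j for every j ∈ T_ℓ, so R has no tight index. This contradiction proves (3).

Combining (2) and (3) gives

$$r\ge\frac{\Lambda^2Q^2}{96g^2}=\Omega\!\left(\frac{d^2\min\{\log^2N,d\}}{\log^8d}\right).$$

This proves Theorem 1. ∎

## 3. Proof of Theorem 2

The notation in this section is independent of Section 2.

We place the vertices in a Cantor set with widely separated scales. A facet polynomial has its roots in at most d clusters at each scale. We address those clusters by hashing, and absorb the resulting errors into much larger positive terms from coarser scales.

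Several ingredients come from other work.

* Kwan, Sauermann and Zhao [10] reuse generators on separated patches.
* The hashing is two-level hashing in the spirit of [11].
* The cells below are Sherali–Adams monomials [12].
* Spreading a computation over a product code, so that some positions may fail, follows Spielman [13].
* The polynomial argument in Lemma 8 is the one used for line percolation in [14].

### 3.1 The polytope

Let L = ⌈log n⌉. Let X consist of the first n words of {0,1}^L in lexicographic order, and let w be the last of them.

We will choose ε₁,…,ε_L ∈ (0,1] with ε_{ℓ+1} ≤ ε_ℓ/3, and we put ε_{L+1} = 0. For a word a of length at most L and for x ∈ X, set

$$\tau_a=\exp\Big(\sum_i a_i\varepsilon_i\Big),\qquad \theta_\ell(x)=\exp\Big(\sum_{i>\ell}x_i\varepsilon_i\Big).$$

If x and y differ within their first ℓ letters, then

$$|\tau_x-\tau_y|\ge\varepsilon_\ell/2.\tag{4}$$

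Let P be the convex hull of the points (τ_x,…,τ_x^d), x ∈ X. Each facet has a vertex set S ⊆ X of size d. It is defined by x ↦ f(τ_x), where f(τ) = ±∏_{s∈S}(τ−τ_s). Let S_ℓ be the set of prefixes of length ℓ of words in S.

### 3.2 Hash functions on a grid

Put t = ⌈√(log(dL))⌉+16, B = 2^t and A = 2^{2t}. Let m be the least integer with A^{m−1} ≥ d. Then

$$2\le m\le t,\qquad 4t^3\le B,\qquad d(L+1)\le B^t,\qquad B^{t-1}/2>dL+t+1.$$

The *nodes* are the points of U = [2B]^t. A *line* is an axis-parallel line of U. Give the lines λ pairwise disjoint index sets D_λ of size 4t². Let D_u be the union of the D_λ over the t lines through u.

Each index i will have a linear map h_i: 𝔽₂^L → 𝔽₂^{2t}. We apply it to shorter words by padding them with zeros.

Call u *good for S* if the following holds for every 0 ≤ ℓ ≤ L, every m-set J ⊆ D_u and every line λ through u: for each fiber of (h_i)_{i∈J} on S_ℓ, some h_c with c ∈ D_λ is injective on that fiber.

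**Lemma 7.** The maps can be chosen so that, for every d-set S ⊆ X, fewer than B^t nodes are bad.

*Proof.* Choose the maps independently and uniformly. Fix S and u. There are at most (4t³)^m ≤ B^t choices of J.

A fiber with more than 2^t elements contains t+2 affinely independent words. For fixed ℓ and J, this happens with probability at most d^{t+2}A^{−m(t+1)} ≤ dA^{−t−1}. Over all ℓ and J, the probability is at most B^{2t}A^{−t−1} = 2^{−2t}.

Condition on the maps in J. On a fiber with at most 2^t elements, each h_c with c ∈ D_λ∖J is injective with probability at least 1/2, independently. There are at least 3t² such c. So the probability of any failure of this kind is at most tB^{2t}2^{−3t²} ≤ 2^{−2t}. Thus u is bad with probability at most p = 2^{1−2t}.

Partition U into 2B classes according to the coordinate sum modulo 2B. Nodes in one class share no line, so they are bad independently. Put z = B^{t−1}/2. A given class has at least z bad nodes with probability at most

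$$\big(e(2B)^{t-1}p/z\big)^z=(e2^tp)^z\le2^{-z}.$$

Since 2^{dL}·2B·2^{−z} < 1, some choice of maps leaves fewer than z bad nodes in every class for every S. ∎

Fix such maps.

**Lemma 8.** For every S there is a nonempty set U_S of good nodes with the following properties.

* (a) Every line that meets U_S contains at least B of its nodes.
* (b) U_S is connected when nodes on a common line are regarded as adjacent.
* (c) A real polynomial of degree less than B in each variable that vanishes on U_S is zero.

*Proof.* By counting dimensions, some nonzero polynomial of degree less than B in each variable vanishes at all bad nodes. The set of nodes where it is nonzero is nonempty and satisfies (a). Let U_S be a connected component of this set. Then (a) and (b) hold.

Every nonempty set satisfying (a) satisfies (c), by induction on the dimension. Indeed, at least B of its slices in the last coordinate are nonempty, and each of these slices satisfies (a). ∎

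For u ∈ ℝ^t, define

$$\Phi_u(\theta)=\prod_{j=1}^t\ \sum_{i=0}^{B-1}\big(u_j\theta^{B^{j-1}}\big)^i.$$

Its coefficients are exactly the monomials in u of degree less than B in each variable. By Lemma 8(c), the Φ_u with u ∈ U_S span all polynomials in θ of degree less than B^t. In particular, they span those of degree at most d.

### 3.3 Cells and generators

Put h̃_i(a) = ∗ if a is a prefix of w, and h̃_i(a) = h_i(a) otherwise. For words a of a given length and a given bit b, the value h̃_i(ab) is determined by h̃_i(a). On words of a given length, h̃_i refines h_i, so goodness also holds for the modified maps.

An *(ℓ,u)-cell* is specified by a set I ⊆ D_u with |I| ≤ m+3 and a value of h̃_i for each i ∈ I. Its *order* is |I|. We view it as the set of words of length ℓ with these values. We also view it as the 0/1 function on X that indicates whether x_{≤ℓ} lies in that set. Let χ_{ℓ,b} be the indicator of x_ℓ = b.

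For 1 ≤ ℓ ≤ L and 0 ≤ j ≤ t, obtain Φ^j_{ℓ,u} from Φ_u by multiplying u_i by exp(ε_ℓB^{i−1}) for every i > j. Thus

$$\Phi^0_{\ell,u}(\theta)=\Phi_u(e^{\varepsilon_\ell}\theta),\qquad \Phi^t_{\ell,u}=\Phi_u.$$

Define functions on X by

$$\psi^j_{\ell,u}=\Phi^j_{\ell,u}(\theta_\ell)-\Phi^j_{\ell,u}(1),\qquad \psi_{\ell,u}=\Phi_u(\theta_\ell)-\Phi_u(1).$$

The second definition is also used for ℓ = 0.

The generators are the following nonnegative functions, where ‖·‖ is the maximum norm on X.

* **(G1)** All (ℓ,u)-cells, for 0 ≤ ℓ ≤ L and u ∈ U.
* **(G2)** All products Eχ_{ℓ,b}, where E is an (ℓ−1,u)-cell.
* **(G3)** All products Eχ_{ℓ,b}(‖ψ‖ ± ψ), where E is an (ℓ−1,u)-cell and ψ = ψ^j_{ℓ,u′} for some j and some u′ on a line through u.

There are (2B)^t = dL·2^{O(t)} nodes. Since A^{m−2} < d, the number of (ℓ,u)-cells is at most

$$(4t^3+1)^{m+3}(A+1)^{m+3}=d\,2^{O(t\log t)}.$$

Each cell gives O(t²B) generators. The total is d²L²·2^{O(t log t)}, which is the bound in Theorem 2.

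Let 𝒞 be the cone spanned by the generators. It remains to choose the ε_ℓ so that 𝒞 contains every facet function.

### 3.4 Relations between cells

Fix a facet, with its S and f. From now on all nodes lie in U_S.

Call an (ℓ,u)-cell *null* if it is obtained by prescribing zero or more further values in an (ℓ,u)-cell that has order at most m+2 and misses S_ℓ. Write ≡ for congruence modulo the linear span of the null (ℓ,u)-cells.

**Lemma 9.** There are (ℓ,u)-cells E_{a,u}, for a ∈ S_ℓ, of order m or m+1, such that E_{a,u}∩S_ℓ = {a} and every (ℓ,u)-cell E of order at most m+2 satisfies

$$E\equiv\sum_{a\in E\cap S_\ell}E_{a,u}.$$

Moreover, if u and u′ lie on a common line, then E_{a,u}−E_{a,u′} is a linear combination of null (ℓ,u)-cells and null (ℓ,u′)-cells.

*Proof.* Write ⟨I,a⟩ for the cell with index set I that contains a. A *key* for a is a set I = J∪{c} ⊆ D_u with |J| = m such that ⟨I,a⟩∩S_ℓ = {a}. By goodness, every m-set J extends to a key.

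Let I be a key for a, and let I′ ⊇ I have size at most m+3. Subdivide ⟨I,a⟩ according to the values on I′. Each part other than ⟨I′,a⟩ disagrees with a at some index i. It therefore refines a cell on I∪{i} that misses S_ℓ, so it is null. Hence ⟨I,a⟩ ≡ ⟨I′,a⟩.

If |J∪J′| ≤ m+1, two keys extending J and J′ have a union of size at most m+3, so their cells are congruent. Any two m-sets are linked by single exchanges. Thus all keys for a give congruent cells. Let E_{a,u} be one of these cells.

Now let E have order at most m+2. After subdividing, we may assume that its index set contains an m-set J. Choose c so that h̃_c is injective on the elements of S_ℓ that agree with E on J. Subdivide E according to h̃_c.

Each part refines a cell on J∪{c} containing at most one element of S_ℓ. If that cell contains none, the part is null. If it contains a, then by the argument above the part is congruent to E_{a,u} when it contains a, and is null otherwise. This proves the formula.

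Finally, if u,u′ ∈ λ, goodness gives a key for a inside D_λ. Its cell is congruent to E_{a,u} at u and to E_{a,u′} at u′. ∎

Fix u₀ ∈ U_S and put E_a = E_{a,u₀}. By connectedness, E_{a,u}−E_a is a linear combination of null cells of level ℓ at nodes of U_S. If a is a prefix of w, then the symbol ∗ ensures that E_a contains no other word of length ℓ.

An *exit at level ℓ* is a word ab ∉ S_ℓ with a ∈ S_{ℓ−1} and b ∈ {0,1}. Put H₀ = 0 and

$$H_\ell=H_{\ell-1}+\sum_{ab\text{ exit at level }\ell}E_a\chi_{\ell,b}\ \in\mathcal C.$$

For the rest of the proof, a *constant* may depend on d, n and the fixed combinatorial choices, but **not on ε₁,…,ε_L**. The coefficients in Lemma 9 are constants. For H ∈ 𝒞, write G = 𝒪(H) if CH+G and CH−G both lie in 𝒞 for some constant C.

We have ‖ψ^j_{ℓ,u}‖ ≤ Cε_{ℓ+1} for a constant C. So for E and ψ as in (G3),

$$E\chi_{\ell,b}=\mathcal O(H)\quad\Longrightarrow\quad E\chi_{\ell,b}\,\psi=\mathcal O(\varepsilon_{\ell+1}H).\tag{5}$$

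Also, E = 𝒪(H) implies Eχ_{ℓ,b} = 𝒪(H), because E is the sum of the generators Eχ_{ℓ,0} and Eχ_{ℓ,1}.

**Lemma 10.** The following hold for u ∈ U_S.

* (a) Every null (ℓ,u)-cell is 𝒪(H_ℓ).
* (b) If a ∈ S_{ℓ−1}, then (E_{a,u}−E_a)χ_{ℓ,b} = 𝒪(H_{ℓ−1}). If ab is an exit, then E_{a,u}χ_{ℓ,b} = 𝒪(H_ℓ).
* (c) If ab ∈ S_ℓ and Δ = E_{ab,u}−E_{a,u}χ_{ℓ,b}, then Δ = 𝒪(H_ℓ) and Δψ_{ℓ,u} = 𝒪(ε_{ℓ+1}H_ℓ).

*Proof.* We use induction on ℓ. Null cells of level 0 are zero. Statement (a) at level ℓ−1 gives (b) at level ℓ.

Let E be an (ℓ,u)-cell of order at most m+2. For each b, the set {a : ab ∈ E} is a disjoint union of (ℓ−1,u)-cells with the same index set. By Lemma 9,

$$E=\sum_{a\in S_{\ell-1},\ ab\in E}E_{a,u}\chi_{\ell,b}+W,$$

where W is a linear combination of products Nχ_{ℓ,b} with N a null (ℓ−1,u)-cell. Each of these products is 𝒪(H_{ℓ−1}).

If E misses S_ℓ, every ab in the sum is an exit, so E = 𝒪(H_ℓ). A null cell is one of the parts in a subdivision of such an E into generators. This proves (a).

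If E = E_{ab,u}, all terms of the sum other than E_{a,u}χ_{ℓ,b} come from exits. So Δ is a linear combination of generators of type (G2) at u, each of which is 𝒪(H_ℓ). Together with (5), this proves (c). ∎

### 3.5 Following the polynomial down the tree

For all prefixes a of words in S, and for all exits, we construct coefficients c_{a,u}, bounded by a constant, such that

$$f(\tau_a\theta)=\sum_{u\in U_S}c_{a,u}\Phi_u(\theta)\tag{6}$$

as polynomials in θ. For a ∈ S_{ℓ−1}, with q = e^{ε_ℓ} and χ = χ_{ℓ,b}, they will also satisfy

$$\chi\sum_u c_{a,u}E_{a,u}\big(\Phi_u(q^b\theta_\ell)-\Phi_u(q^b)\big)=\chi\sum_u c_{ab,u}E_{a,u}\psi_{\ell,u}+\mathcal O(\varepsilon_{\ell+1}H_\ell).\tag{7}$$

For the empty word, bounded coefficients exist because the Φ_u span and do not depend on the ε_i, while f has bounded coefficients. For b = 0, take c_{a0,u} = c_{a,u}.

For b = 1, start from f(τ_{a1}θ) = Σ_u c_{a,u}Φ^0_{ℓ,u}(θ) and perform steps j = 1,…,t. At step j, for each u ∈ U_S take B nodes u′ ∈ U_S on the line through u in direction j. Lagrange interpolation in the j-th coordinate gives

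$$\Phi^{j-1}_{\ell,u}=\sum_{u'}\mu_{u'}\Phi^j_{\ell,u'},$$

with coefficients μ_{u′} bounded by a constant. Substitute these identities and collect terms. After t steps we obtain coefficients c_{a1,u} satisfying (6).

The functions ψ^j_{ℓ,u} satisfy the same interpolation identities. By the last part of Lemma 9, Lemma 10(a) and (5),

$$\chi E_{a,u}\psi^{j-1}_{\ell,u}=\sum_{u'}\mu_{u'}\chi E_{a,u}\psi^j_{\ell,u'}=\sum_{u'}\mu_{u'}\chi E_{a,u'}\psi^j_{\ell,u'}+\mathcal O(\varepsilon_{\ell+1}H_\ell).$$

Applying this at each of the t steps proves (7).

For a ∈ S_ℓ, define

$$M_a=f(\tau_a)E_a+\sum_u c_{a,u}E_{a,u}\psi_{\ell,u}.$$

For the empty word, all the cells involved equal 1, so M_∅ is the facet function x ↦ f(τ_x). For a ∈ S_L we have M_a = 0, because f(τ_a) = 0 and θ_L = 1.

Let a ∈ S_{ℓ−1} and b ∈ {0,1}. Where χ = 1, we have

$$\psi_{\ell-1,u}=\big(\Phi_u(q^b)-\Phi_u(1)\big)+\big(\Phi_u(q^b\theta_\ell)-\Phi_u(q^b)\big).$$

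The first bracket is a scalar of absolute value at most a constant times ε_ℓ. In its contribution to χM_a, replace E_{a,u} by E_a using Lemma 10(b), and then use (6). Apply (7) to the contribution of the second bracket. This gives

$$\chi M_a=f(\tau_{ab})E_a\chi+\chi\sum_u c_{ab,u}E_{a,u}\psi_{\ell,u}+\mathcal O(\varepsilon_\ell H_{\ell-1}+\varepsilon_{\ell+1}H_\ell).\tag{8}$$

There are two cases.

* **The word ab is an exit.** By Lemma 10(b) and (5), the sum in (8) can be absorbed into the error term.
* **The word ab lies in S_ℓ.** Then τ_{ab} is within a constant times ε_{ℓ+1} of a root of f. So |f(τ_{ab})| is at most a constant times ε_{ℓ+1}. By Lemma 10(c), the first two terms of (8) together equal M_{ab}+𝒪(ε_{ℓ+1}H_ℓ).

Sum (8) over all a, b and ℓ. The terms M_a telescope, leaving

$$M_\emptyset=\sum_{\ell=1}^L\ \sum_{ab\text{ exit at level }\ell}f(\tau_{ab})E_a\chi_{\ell,b}+\mathcal O\Big(\sum_{\ell=1}^L\varepsilon_{\ell+1}H_\ell\Big).$$

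The ε_ℓ decrease geometrically, so there is a constant C ≥ 1 such that

$$M_\emptyset-\sum_{\ell=1}^L\ \sum_{ab\text{ exit at level }\ell}\big(f(\tau_{ab})-C\varepsilon_{\ell+1}\big)E_a\chi_{\ell,b}\ \in\ \mathcal C.\tag{9}$$

There are finitely many sets S, so one C works for all facets and all admissible ε₁,…,ε_L. Now choose

$$\varepsilon_1=1,\qquad \varepsilon_{\ell+1}=(\varepsilon_\ell/2)^d/C\quad(1\le\ell<L).$$

This choice is admissible because d ≥ 2. Consider an exit ab at level ℓ.

* If ab0…0 ∈ X, then f(τ_{ab}) ≥ 0. By (4), f(τ_{ab}) ≥ (ε_ℓ/2)^d ≥ Cε_{ℓ+1}. So its coefficient in (9) is nonnegative.
* Otherwise ab > w_{≤ℓ}, while a ≤ w_{≤ℓ−1}. Hence a is a prefix of w, and E_aχ_{ℓ,b} indicates the words that begin with ab. This function is zero on X.

Thus the sum in (9) lies in 𝒞, and so does the facet function M_∅. The generators do not depend on the facet, so Yannakakis' theorem and the count in §3.3 prove Theorem 2. ∎
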